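\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Expanders with geometric property (T) in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented group into which an expander with geometric property (T) embeds coarsely, answering a question of Willett and Yu. We first embed all but a small proportion of the points of certain finite quotients of a hyperbolic Kazhdan group. We then show that, for any Kazhdan group, a small exceptional set can be removed from its finite quotients without distorting the metric or losing geometric property (T).
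\end{abstract}

\maketitle

\section{Introduction}

Groups that contain expanders are a basic source of counterexamples in $C^*$-algebra theory. They are not exact, and Higson, Lafforgue, and Skandalis \cite{HLS} used them to disprove the Baum-Connes conjecture with coefficients. The first examples are due to Gromov \cite{Gro} (see also \cite{AD}), and Osajda \cite{Osa} later found groups whose Cayley graphs contain expanders isometrically.

These constructions start from graphs of large girth, and such graphs are rather special. Willett and Yu \cite{WY2} proved that the \emph{maximal} coarse assembly map is an isomorphism for them. The corresponding counterexamples thus depend on the use of reduced completions, a fact that underlies the reformulation of the Baum-Connes conjecture in terms of exact crossed products by Baum, Guentner, and Willett \cite{BGW}. At the opposite extreme are the expanders with \emph{geometric property (T)} \cite{WY2,WY3}, whose spectral gap persists in every representation of the translation algebra. Box spaces of Kazhdan groups are the standard examples. No such expander is coarsely equivalent to one of large girth, and in \cite[Section 7]{WY2} Willett and Yu asked:
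\begin{itemize}
\item[{\bf Q.}] Can an expander with geometric property (T) be coarsely embedded in a countable discrete group?
\end{itemize}
We show that the answer is yes.

\begin{theorem}[see Theorem \ref{main}]
There is an expander with geometric property \textup{(T)} that embeds coarsely in a finitely presented group.
\end{theorem}

The methods of \cite{Gro,Osa} label the edges of a graph at random and declare all cycles to be relations. Our graphs have many short cycles, so independent labels would make the group collapse. Instead we use a random word of an error-correcting code, designed so that a short path in a link determines all labels on that link, while labels far apart on a geodesic are independent. The idea of a code given by low-degree conditions on the links of a coset complex appears in work of Dinur, Liu, and Zhang \cite{DLZ}.

In Section \ref{sec-group} we define a hyperbolic Kazhdan group $\Gamma$ as a triangle of finite groups, following the pattern of \cite{DJ,EJ,CCKW}. In Section \ref{sec-rep} we represent $\Gamma$ by polynomial matrices in such a way that degree equals length, and in Section \ref{sec-code} we use this to build finite quotients $X_j$ of $\Gamma$ and codes on them. We cannot prevent $X_j$ from copying long stretches of the labelling of an earlier $X_i$, so the usual small cancellation conditions are not available. In Section \ref{sec-embed} we adapt the diagram arguments of \cite{Oll,Gru} to this situation, and prove

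\begin{theorem}[see Theorem \ref{most}]
For every $\delta>0$ there are a finitely generated group $G$ and maps $X_j\to G$ that are uniformly bi-Lipschitz on subsets of density at least $1-\delta$.
\end{theorem}

A large subset of an expander contains an expander, but the inclusion need not be a coarse embedding; compare \cite{KLVZ}. In Section \ref{sec-core} we show that property (T) removes this difficulty.

\begin{theorem}[see Theorem \ref{core}]
Let $(X_j)$ be finite transitive sets for a Kazhdan group, and let $B_j\subseteq X_j$ have density at most $10^{-6}$. For a suitable generating set, there are induced subgraphs $Y_j\subseteq X_j\setminus B_j$ of density at least $1/2$ such that the inclusions $Y_j\to X_j$ are uniform coarse embeddings and $\bigsqcup Y_j$ has geometric property \textup{(T)}.
\end{theorem}

The closest earlier results are those of Kun \cite{Kun} and of Alekseev and Drigalla \cite{ADr}, who modify a sofic approximation of a Kazhdan group on a small set to obtain expanders and geometric property (T), respectively. For our purpose it is essential that vertices are only deleted, and that distances are controlled at every vertex that remains.

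\medskip
\noindent{\bf Conventions:} Graphs carry the edge metric, and distinct members of a disjoint union are at infinite distance. For such a union $Y$ of bounded degree, $\C_u[Y]$ is the $*$-algebra of $Y\times Y$ matrices with bounded entries and finite propagation. A vector $\xi$ in a unital $*$-representation of $\C_u[Y]$ is \emph{constant} if $v\xi=vv^*\xi$ for all partial translations $v$. The space $Y$ has \emph{geometric property (T)} if there is $c>0$ such that, in every representation, each $\xi$ orthogonal to the constant vectors satisfies $\|(v-vv^*)\xi\|\ge c\|\xi\|$ for some partial translation $v$ of propagation at most one \cite[Section 3]{WY3}. A sequence of finite connected graphs of growing size with this property is an expander \cite[Theorem 1.1]{WY3}.

\section{A hyperbolic Kazhdan group}\label{sec-group}

In this section $q\ge64$ is a power of two and $n\ge7$ is odd. Both will be fixed in Section \ref{sec-code}. Our aim is to describe a finite group $V$ and to glue three copies of it into a triangle.

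Put $Q=q^2$ and $k=\F_Q$, write $\bar\lambda=\lambda^q$ for $\lambda\in k$, and let $E=\{\lambda\in k\mid\lambda\bar\lambda=1\}$. This group has odd order $q+1$. Let $u$ be a variable fixed by the bar, and put $s=u^2$. For $\alpha,\beta\in k[u]$ write
$$[\alpha,\beta]=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}.$$
The matrix $\iota=[1+u,u]$ satisfies $\iota^2=1$. Define
$$p_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p_2=\iota p_1\iota,\qquad x_a(\lambda)=\lambda p_a+\bar\lambda(1+p_a)\quad(\lambda\in E).$$
Then $(p_1+p_2)^2=s$, and $E_a=x_a(E)$ is a subgroup of $SL_2(k[u])$. Let $J=[1,1]$. For $\lambda\ne1$ the leading term of $x_2(\lambda)$ is $(\lambda+\bar\lambda)u^2J$, and $Jx_1(\lambda)J=(\lambda+\bar\lambda)J\neq0$. It follows that
\begin{equation}\label{deg}
\parbox{0.82\textwidth}{if a reduced word in $E_1*E_2$ has $j\ge1$ letters from $E_2$, then all four entries of its matrix have degree exactly $2j$ in $u$.}
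\end{equation}

Let $\mathcal O_j$ be the set of matrices $[\alpha,\beta]$ of degree at most $j$ such that $\alpha\in k[s]$ and $\beta\in(u+s)k[s]$ if $j$ is even, while $\alpha\in(1+u)k[s]$ and $\beta\in uk[s]$ if $j$ is odd.

\begin{lemma}\label{descent}
The matrices of determinant one in $\mathcal O_j$ form the set $E_1(\iota E_1)^j$.
\end{lemma}

\begin{proof}
We have $[\alpha,\beta]x_1(\lambda)=[\alpha\lambda,\beta\bar\lambda]$ and
$$[\alpha,\beta]\iota=[\alpha+u(\alpha+\beta),\ \beta+u(\alpha+\beta)].$$
Hence $\mathcal O_jE_1=\mathcal O_j$ and $\mathcal O_j\iota\subseteq\mathcal O_{j+1}$, which gives one inclusion. The other is clear for $j=0$. If $j\ge1$ and $[\alpha,\beta]\in\mathcal O_j$ has determinant one, then the coefficients of $u^j$ in $\alpha$ and $\beta$ have the same norm. Every element of $E$ is a square, so we can make them equal by multiplying on the right by an element of $E_1$. Then $[\alpha,\beta]\iota$ has degree at most $j$. Nonzero entries of matrices in $\mathcal O_{j+1}$ have degree congruent to $j+1$ modulo two, so $[\alpha,\beta]\iota\in\mathcal O_{j-1}$, and we conclude by induction.
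\end{proof}

Choose an irreducible $P\in\F_q[s]$ of degree $n$. As $n$ is odd, $L=k[s]/(P)$ is a field. We send $u$ to the square root of $s$ in $L$, which also has degree $n$ over $k$. Let
$$V=\{[\alpha,\beta]\in SL_2(L)\}=SU_2(\F_{q^n})\cong SL_2(\F_{q^n}).$$
This group has order less than $q^{3n}$, and its nontrivial irreducible complex representations have dimension at least $q^n-1$. Let $e_1,e_2,e_V\in C^*(V)$ be the averaging projections of $E_1,E_2,V$. The coset graph of $(V,E_1,E_2)$ is a relative of Morgenstern's graphs \cite{Mor}, and we estimate its spectrum by the method of Sarnak and Xue \cite{SX}.

\begin{lemma}\label{gap}
A nontrivial element of the kernel of $E_1*E_2\to V$ has at least $2n$ letters from $E_2$. If $q$ exceeds an absolute constant, then $\|e_1e_2-e_V\|<1/2$; in particular $E_1$ and $E_2$ generate $V$.
\end{lemma}

\begin{proof}
Let $g\ne1$ lie in the kernel and have $j$ letters from $E_2$. Then $j\geq1$, and $g=[\alpha,(u+s)\beta]$ with $\alpha,\beta\in k[s]$ of degrees $j$ and $j-1$ in $s$. Moreover
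$$\alpha\bar\alpha+(s+s^2)\beta\bar\beta=1,\qquad\alpha=1+P\alpha_1,\qquad P\mid\beta.$$
Hence $P$ divides $\alpha_1+\bar\alpha_1$, and $P^2$ divides $\tr g$. The trace is nonzero because $E_1*E_2$ has no involutions, so $j\ge2n$. There are at most $q^{2j-3n+2}$ choices for $\alpha$. Each determines $\beta\bar\beta$, and so leaves at most $(q+1)4^j$ choices for $\beta$ by unique factorization in $k[s]$.

Let $m=3n$, and let $w$ be a product of $2m$ independent uniform elements taken alternately from $E_1$ and $E_2$. It defines a simple random walk on the Bass-Serre tree. If $w=g$ in $E_1*E_2$, the walk ends at a prescribed vertex at distance $2j$ from its start, and so makes $m+j$ steps towards that vertex. This has probability at most $4^mq^{-m-j}$. Therefore $w$ is trivial in $V$ with probability at most
$$4^m\Big(q^{-m}+\sum_{j\le m}(q+1)4^jq^{2j-3n+2}q^{-m-j}\Big)\le c^nq^{3-3n}$$
for an absolute constant $c$. Taking the trace of $(e_1e_2)^m$ on $\ell^2(V)$ gives
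$$(q^n-1)\|e_1e_2-e_V\|^{6n}\le c^nq^3.$$
The norm is thus at most an absolute constant times $q^{-1/12}$.
\end{proof}

From now on $q$ is large enough for this lemma to apply.

\begin{definition}
Let $\Gamma$ be the quotient of a free product $E_1*E_2*E_3$ of three copies of $E$ obtained by imposing on $E_a,E_b$, for each $a<b$, the relations that hold between $E_1,E_2$ in $V$. Write $V_{ab}=V_{ba}=\langle E_a,E_b\rangle$. A \emph{letter} of \emph{colour} $a$ is a nontrivial element of $E_a$. Letters have \emph{cost} one, the other nontrivial elements of the $V_{ab}$ have cost two, and $\|g\|$ is the least total cost of a factorization of $g\in\Gamma$.
\end{definition}

A triangle of finite groups whose three coset graphs have girth greater than six is developable, and its development is an unbounded CAT($-1$) complex \cite[Theorem II.12.28]{BH}. Hence $V_{ab}\cong V$, and $\Gamma$ is infinite and hyperbolic. A group generated by three finite subgroups has property (T) if, for each pair of them, the norm appearing in Lemma \ref{gap} is less than $1/2$ \cite[Theorem 1.2]{EJ}. Hence $\Gamma$ has property (T).

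Let $\I$ be the bipartite graph whose vertices are the elements $g\in\Gamma$, called \emph{chambers}, and the cosets $gE_a$, called \emph{panels}, with an edge from $g$ to each $gE_a$. The chambers in a coset $gV_{ab}$, with their panels of colours $a$ and $b$, span a \emph{link}. Links have girth at least $8n$, and we write $D$ for their diameter. By the definition of $\Gamma$, every closed path in $\I$ can be filled with closed paths in links.

\section{A representation that detects length}\label{sec-rep}

Put $\nu=126$ and assume that $n>\nu$. This section is devoted to the following result.

\begin{proposition}\label{rep}
There are a finite field $\F\supseteq L$, a finite set $\mathbf y$ of variables, and a representation $\rho:\Gamma\to GL_N(\F[t_+,t_-,\mathbf y])$ with the following properties.
\begin{enumerate}
\item The total degree of $\rho(g)$ in $t_+,t_-$ equals $\|g\|$.
\item On each $V_{ab}$, the map $\rho$ is the restriction of a $k$-algebra homomorphism on $M_2(L)$. The image $z$ of $s$ under this homomorphism satisfies $\prod_{i<\nu}(z-s^{Q^i})=0$.
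\item Setting all variables to zero gives a representation $\rho_0$ that is faithful on each $V_{ab}$ and is block triangular, with diagonal blocks in $SL_2(\F)$.
\end{enumerate}
\end{proposition}

We need some terminology. Operators act on row vectors, so they are composed from left to right. We work over the algebraic closure of $L$, and at the end let $\F$ be the field generated by $L$ and the finitely many scalars used.

A \emph{layer} of \emph{index} $i<\nu$ is a two-dimensional space with idempotents $p_1,p_2,p_3$ such that each pair $(p_a,p_b)$, $a<b$, is conjugate to the pair of Section \ref{sec-group} evaluated at $u^{Q^i}$. Layers exist. Indeed, given $p_1,p_2$, it suffices to find $p_3$ with
$$\tr p_3=1,\qquad \tr(p_1p_3)=\tr(p_2p_3)=1+s^{Q^i},\qquad \det p_3=0.$$
The linear conditions define a line whose direction $p_1p_2+p_2p_1$ is invertible, so the determinant is a nonconstant polynomial on that line.

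A \emph{network} is a finite directed graph with the following data. Each node is a direct sum of layers, and different nodes use disjoint sets of indices. Each arrow has a colour $a\in\{1,2,3\}$ and carries a linear map $\psi$ with $p_a\psi+\psi p_a=\psi$. We require that consecutive arrows have different colours and that every directed cycle uses all three colours. Note that any two layers can be joined by an invertible arrow of any colour: match the eigenlines of $p_a$ with opposite eigenvalues.

\begin{lemma}\label{network}
On the sum of the nodes of a network, let $\mathbf p_a$ be $p_a$ plus all arrows of colour $a$. Then $x_a(\lambda)\mapsto\lambda\mathbf p_a+\bar\lambda(1+\mathbf p_a)$ defines a representation of $\Gamma$ satisfying condition \textup{(2)} of Proposition \ref{rep}.
\end{lemma}

\begin{proof}
Each $\mathbf p_a$ is idempotent. Any two of them are simultaneously block triangular, so $z=(\mathbf p_a+\mathbf p_b)^2$ is annihilated by $\prod_{i<\nu}(z-s^{Q^i})$, and hence by $P$. In the universal $k$-algebra generated by two idempotents $p_1,p_2$ subject to $P(z)=0$, the element $z$ is central and $1,p_1,p_2,p_1p_2$ span over $k[z]$. This algebra maps onto $M_2(L)$, so it is $M_2(L)$ by counting dimensions.
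\end{proof}

The block of an element of $V_{ab}$ between two nodes is a sum of contributions from the directed paths between them that use only the colours $a$ and $b$.

\begin{lemma}\label{bridge}
Let $\pi$ be the word $aba$ or $abab$, and let $Z$ be the set $E_bE_aE_b$ or $E_bE_aE_bE_a$, respectively. Let $M,M'$ be layers of different indices. There are two networks, each a path from $M$ to $M'$ with colours $\pi$, whose blocks $\Phi_1(v),\Phi_2(v)$ from $M$ to $M'$ have the following property. Both vanish for $v\in Z$, and at least one is invertible for each $v\in V_{ab}\setminus Z$. Each network needs only five further indices, which can be any five unused consecutive ones.
\end{lemma}

We call these networks \emph{bridges}.

\begin{proof}
We may assume that $\{a,b\}=\{1,2\}$, and we write $c'$ for the colour in $\{1,2\}$ other than $c$. Let $\pi$ have length $h$, first letter $f$, and last letter $l$. For $y\in M_2(L)$ put $\hat y=\iota^{f'-1}y\,\iota^{l'-1}$. This is the matrix of $y$ with rows indexed by an eigenbasis of $p_{f'}$ and columns by an eigenbasis of $p_{l'}$.

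Let $U_1,U_2\subseteq L$ be the sets of values of $\alpha$ and $\beta$ for $[\alpha,\beta]\in\mathcal O_{h-1}$. They are bar-invariant $k$-subspaces of dimension at most two. A polynomial of degree at most six that equals $1$ in $L$ is the constant $1$. Lemma \ref{descent} therefore shows that $v\in V$, with $\hat v=[\alpha,\beta]$, lies in $Z$ if and only if $\alpha\in U_1$ and $\beta\in U_2$.

For $r=1,2$ and a given $i_0$, the polynomial $\Delta_r(x)=\prod_{w\in U_r}(x-w)^{Q^{i_0}}$ has the form $\sum_{i=i_0}^{i_0+2}c_ix^{Q^i}$. Put
$$\Phi_1(y)=\begin{pmatrix}\Delta_1(\hat y_{11})&0\\0&\Delta_1(\hat y_{22})\end{pmatrix},\qquad
\Phi_2(y)=\begin{pmatrix}0&\Delta_2(\hat y_{12})\\ \Delta_2(\hat y_{21})&0\end{pmatrix}.$$
These maps have the required property, and it remains to realize each of them, say $\Phi$, by a path. As $\Phi$ is $k$-linear and vanishes on $Z$, it vanishes on every product of fewer than $h$ of the idempotents $p_1,p_2$.

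Let $R$ be the sum of two copies of layers of each index $i_0,i_0+1,i_0+2$. There are maps $\varphi:M\to R$ commuting with $p_{f'}$ and $\varphi':R\to M'$ commuting with $p_{l'}$ such that $\Phi(y)=\varphi y\varphi'$. Indeed, let $\varphi$ send the $j$th eigenvector to the combination, with coefficients $c_i$, of the $j$th eigenvectors in the $j$th copies, and let $\varphi'$ extract the required coordinate from those copies.

Conjugate $p_1,p_2$ on $M\oplus R\oplus M'$ by the involution $1+\varphi+\varphi'$. The block of $y$ from $M$ to $M'$ becomes $\Phi(y)$. The idempotents acquire just two arrows: $\psi=p_f\varphi+\varphi p_f$ of colour $f$ from $M$ to $R$, and $\psi'=p_l\varphi'+\varphi'p_l$ of colour $l$ from $R$ to $M'$. Moreover, $\psi y\psi'=0$ whenever $y$ is a product of at most $h-3$ idempotents.

We now lengthen this path. Suppose that its second arrow is $\psi':R\to M''$, of colour $c$, and that $\psi y\psi'=0$ for all products $y$ of at most $j\ge0$ idempotents. Add a new layer $M'''$ with an invertible arrow $\chi:M'''\to M''$ of colour $c$. The map $\theta=\psi'\chi^{-1}:R\to M'''$ commutes with $p_c$, and $\psi\theta=0$. Conjugation by $1+\theta$ therefore deletes $\psi'$ and creates only the arrow $p_{c'}\theta+\theta p_{c'}$, of colour $c'$, from $R$ to $M'''$. The block from $M$ to $M'$ is unchanged, and the vanishing condition now holds with $j-1$ in place of $j$. After $h-2$ such steps the path has colours $\pi$.
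\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
Take six layers, called \emph{stations} and named $(a,b)$ for $a\ne b$. The \emph{sign} of $(a,b)$ is $+$ if $b\equiv a+1$ modulo three, and $-$ otherwise. Join the stations as follows.
\begin{itemize}
\item For distinct $c,a,b$, add an invertible arrow of colour $a$ from $(c,a)$ to $(a,b)$, called a \emph{step}. These two stations have the same sign.
\item For each $c$ and each $f,l\ne c$, add the two bridges from $(c,f)$ to $(l,c)$ whose colours avoid $c$, begin with $f$, and end with $l$.
\end{itemize}
This uses at most $6+24\cdot5=\nu$ indices. Multiply each arrow that meets a station by $t_\pm$, according to the sign of that station. Multiply the first arrow of each bridge by a further variable, a different one for each bridge.

Arrows entering $(a,b)$ have colour $a$, and those leaving it have colour $b$. A path in the colours $a,b$ cannot be continued past an arrow leaving $(a,b)$, or extended backwards past an arrow entering it, since the third colour would be needed. Hence a path with at most two colours is a step, or part of a bridge, or a pair of arrows with a station in the middle. In particular we have a network, and so a representation $\rho$ satisfying (2) and (3). A letter has degree at most one in $t_\pm$, and an element of $V_{ab}$ has degree at most two. Thus $\deg\rho(g)\le\|g\|$.

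For the reverse inequality, take a factorization $g=h_1\cdots h_m$ of least cost. We may assume that each factor is a letter or is \emph{long}, meaning that it lies in some $V_{ab}\setminus(E_aE_b\cup E_bE_a)$.

\smallskip
\emph{Step 1: the terms of degree $\|g\|$.} Expand a block of $\rho(h_1)\cdots\rho(h_m)$ between two stations. In a term of degree $\|g\|$, each factor contributes a path whose degree equals its cost. Every bridge has an inner arrow, and a factor that uses an inner arrow falls short of its cost unless it crosses the whole bridge. Hence each factor leads from a station to a station.

Call a sequence of stations $z_0,\dots,z_m$ an \emph{itinerary} if it satisfies these conditions.
\begin{itemize}
\item If $h_r$ is a letter of colour $a$, there is a step of colour $a$ from $z_{r-1}$ to $z_r$.
\item If $h_r\in V_{ab}$ is long and $c$ is the third colour, then $z_{r-1}=(c,f)$ and $z_r=(l,c)$ for some $f,l\in\{a,b\}$. We call $(f,l)$ the \emph{type} of $h_r$. Type $(b,b)$ is forbidden if $h_r\in E_aE_bE_a$, and likewise with $a,b$ exchanged.
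\end{itemize}
Only itineraries contribute. We claim that each itinerary contributes a monomial in $t_\pm$ times a matrix over $\F[\mathbf y]$ with nonzero determinant. It suffices to check this for a single factor, and it is clear for a letter. For a long factor $h$, the block is a monomial in $t_\pm$ times
$$W(h)+y_1\Phi_1(h)+y_2\Phi_2(h),$$
where $W$ comes from two consecutive steps and is present only if $f\ne l$. If some $\Phi_i(h)$ is invertible we are done. Otherwise both vanish, $f\ne l$, and $h\in E_lE_fE_lE_f$ with nontrivial middle letters. Then $W(h)$ is a product of invertible matrices.

\smallskip
\emph{Step 2: an itinerary exists.} By minimality of the cost, any two or three consecutive letters have distinct colours, a letter next to a long factor from $V_{ab}$ has the third colour $c$, and adjacent long factors come from different vertex groups. Group the long factors into maximal \emph{strings}, in which consecutive long factors are separated by exactly one letter. The long factors of a string lie in a single $V_{ab}$.

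We must choose the types. Within a string, the colour $l$ of each long factor must differ from the colour $f$ of the next. The left end of a string is unconstrained if at most one letter precedes it. Otherwise it is preceded by a long factor or by two letters. These give an element of cost two in $V_{ac}$, say, and the constraint is $f=b$. The right end is similar.

Giving all long factors of a string type $(a,b)$, or all of them type $(b,a)$, meets the constraints unless both ends are forced to have the same colour, say $b$. In that case, suppose that some long factor of the string lies outside $E_aE_bE_a$. Give it type $(b,b)$, give those before it type $(b,a)$, and give those after it type $(a,b)$. If there is no such factor and the string has $r$ long factors, then together with its two neighbours it lies in
$$V_{ac}(E_aE_bE_a)E_c\cdots E_c(E_aE_bE_a)V_{ac}\subseteq(V_{ac}E_b)^rV_{ac}.$$
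This lowers the cost from $3r+3$ to at most $3r+2$, which is impossible.

\smallskip
\emph{Step 3: there is no cancellation.} Fix the ends $z_0,z_m$ of some itinerary. An itinerary with these ends is determined by choosing, for each letter inside a string, the common sign of the two stations beside it. Changing such a sign from $-$ to $+$ replaces $t_-^3$ by $t_+^3$. A forbidden type excludes only a pair of \emph{unequal} signs on the two sides of a long factor. The admissible sign patterns are therefore closed under taking pointwise maxima. So exactly one itinerary has the largest exponent of $t_+$, and its contribution is nonzero by Step 1.
\end{proof}

\section{Codes on finite quotients}\label{sec-code}

Here we construct the functions from which our labels will be drawn. We begin with their restrictions to a link.

Let $\mathcal L$ be the $\F$-span of the functions $\xi_1\xi_2^4\xi_3^{16}$ on $V$, where each $\xi_r$ is an $\F$-linear combination of the functions $v\mapsto(v_{ab})^{Q^i}$ with $a,b\in\{1,2\}$ and $i<\nu$. This space is invariant under left translation. Put $m_0=8\nu^3$ and $\ell=4m_0+8$.

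\begin{lemma}\label{piece}
Suppose that $n$ is large in terms of $q$. If $\phi\in\mathcal L$ vanishes on every panel along a reduced path of length $\ell$ in the link of $V$, then $\phi=0$.
\end{lemma}

\begin{proof}
After translating, the path contains panels $v_tE_1$ for $0\le t\le m_0$, where $v_0=1$ and $v_{t+1}=v_tx_1(\lambda_t)x_2(\mu_t)$ with $\lambda_t,\mu_t\ne1$. Choose $v_{m_0+1}$ of the same form. The function $\phi$ is a combination of the monomials
$$(v_{a_1b_1})^{Q^{i_1}}(v_{a_2b_2})^{4Q^{i_2}}(v_{a_3b_3})^{16Q^{i_3}}.$$
Right multiplication by $x_1(\lambda)$ scales such a monomial by $\lambda^{\pm1\pm4\pm16}$, with signs determined by $(b_1,b_2,b_3)$. These eight characters of $E$ are distinct, so we may treat each $(b_1,b_2,b_3)$ separately. It then suffices to prove invertibility of the $m_0\times m_0$ matrix obtained by evaluating the corresponding $m_0$ monomials at $v_1,\dots,v_{m_0}$.

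Regard the $v_t$ as matrices over $k[u]$. The determinant is then a polynomial whose degree is bounded in terms of $q$. For large $n$ it is enough to show that this polynomial is nonzero. Let $\eta_+=(1,0)$ and $\eta_-=(1,0)v_{m_0+1}^{-1}$. By \eqref{deg}, for $1\le t\le m_0$ the entries of $\eta_+v_t$ have degree $2t$ and those of $\eta_-v_t$ have degree $2(m_0+1-t)$. In particular $\eta_\pm$ form a basis over $k(u)$. Replacing the rows of $v_t$ by $\eta_\pm v_t$ amounts to an invertible column operation on our matrix. Afterwards, the degrees down each column form an affine function of $t$ with slope
$$2(\pm Q^{i_1}\pm4Q^{i_2}\pm16Q^{i_3}).$$
A signed sum of distinct powers of four determines its terms, so the $m_0$ slopes are distinct. By the rearrangement inequality, exactly one term of the determinant has maximal degree.
\end{proof}

We now fix $q$, and then fix $n$ so that Lemma \ref{piece} holds and links have girth at least $20\ell$. From here until the end of Section \ref{sec-embed}, $C$ denotes constants depending only on $\Gamma$ and $\rho$. Let $X_0=\rho_0(\Gamma)$.

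A finite quotient $X$ of $\Gamma$ that maps onto $X_0$ has its own graph of chambers and panels. This graph is covered by $\I$, and links embed in it. A path in it is a \emph{segment} if it lifts to a geodesic of $\I$.

\begin{lemma}\label{quot}
For every $T\ge1$ there is a finite quotient $X$ of $\Gamma$, mapping onto $X_0$ and contained in the unit group of a finite $\F$-algebra, such that:
\begin{enumerate}
\item $|X|\le C^T$, and no two distinct elements of $X$ are proportional over $\F$;
\item closed paths of length at most $5DT$ lift to closed paths in $\I$;
\item the chambers within distance $D$ of any segment of length at most $2T$ can be split into at most $C$ sets, each linearly independent over $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a geodesic of $\I$ that has length at most $2T$ and starts within distance one of the identity. By the Morse lemma, it stays uniformly close to a geodesic for the cost. Its $D$-neighbourhood therefore contains at most $C$ chambers $g$ with any given value of $\|g\|$. By Proposition \ref{rep}(1), the matrices $\rho(g)$ with distinct values of $\|g\|$ are linearly independent.

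For all these geodesics, list all nonzero $\F$-linear combinations of the matrices $\rho(g)$ with $g$ in the neighbourhood. Add to the list the matrices $\rho(g)-1$ for chambers $g\ne1$ within distance $5DT+2$ of the identity. We obtain at most $C^T$ nonzero polynomial matrices, each of total degree at most $CT$. By the Schwartz-Zippel lemma there are an extension $\F'$ of $\F$ with at most $C^T$ elements and a specialization $\rho'$ of $\rho$ over $\F'$ under which none of them vanishes.

Let $X$ be the image of $(\rho_0,\rho')$ in $M_N(\F)\oplus M_N(\F')$. Properties (2) and (3) follow by translation. If a scalar $c\in\F$ belongs to $X$, then $c^2=1$ by Proposition \ref{rep}(3), so $c=1$. This gives (1).
\end{proof}

For such an $X$, let $\mathcal C(X)$ be the $\F$-span of the functions $\xi_1\xi_2^4\xi_3^{16}$ on $X$, where the $\xi_r$ are $\F$-linear forms on the ambient algebra.

\begin{lemma}\label{code}
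If $F\in\mathcal C(X)$ and $x\in X$, then the function $v\mapsto F(xv)$ on $V_{ab}$ belongs to $\mathcal L$. If $S,S'\subseteq X$ are each linearly independent, then every function $S\cup S'\to\F$ is the restriction of an element of $\mathcal C(X)$.
\end{lemma}

\begin{proof}
We have $\F\otimes_kM_2(L)=\bigoplus_{i<n}M_2(\F)$, where the $i$th projection raises the entries of an element of $M_2(L)$ to the power $Q^i$. By Proposition \ref{rep}(2), only the summands with $i<\nu$ act nontrivially. This proves the first assertion.

For the second, we produce a function that is nonzero only at a given point $x$, say $x\in S$. Choose $\xi_1$ to vanish on $S\setminus\{x\}$ but not at $x$. If $x$ is outside the span of $S'\setminus\{x\}$, choose $\xi_2=\xi_3$ in the same way for $S'$. Otherwise $x$ has at least two nonzero coordinates with respect to $S'$, since it is not proportional to another element of $X$. Take these two coordinates as $\xi_2$ and $\xi_3$.
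\end{proof}

\section{Embedding most of the vertices}\label{sec-embed}

Set $M=100D$ and $T_j=2^j\cdot1000D^2$ for $j\ge1$. Let $X_j$ be given by Lemma \ref{quot} with $T=T_j$, and let $\I_j$ be its graph. A \emph{window} of \emph{level} $j$ is a segment in $\I_j$ with length in $[T_j,2T_j)$.

Suppose that we are given $d\ge1$ and functions $F_j\in\mathcal C(X_j)^d$. Orient each edge of $\I_j$ from its chamber $x$ to its panel $xE_a$, and label it by the triple
$$\big(a,\ \text{the image of $x$ in }X_0,\ \lambda\mapsto F_j(x\,x_a(\lambda))\big).$$
There are finitely many possible labels, and the edges at any vertex have distinct labels. Let $G$ be the group generated by the labels, with one relation for each closed path in each $\I_j$. Reading labels from a base point defines $1$-Lipschitz maps $f_j:\I_j\to G$. Lemmas \ref{piece} and \ref{code} give the following rigidity:
\begin{equation}\label{rigid}
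\parbox{0.82\textwidth}{if reduced paths of length $\ell$ in two links have the same labels, then there is a label-preserving isomorphism of the links taking one path to the other.}
\end{equation}

The next definition describes the coincidences that we wish to make rare.

\begin{definition}
An edge of $\I_j$ with chamber $x$ \emph{matches} an edge $e'$ of $\I_i$ if some chamber $x'$ within distance $D$ of $e'$ satisfies $F_j(x)=F_i(x')$, where we require $x'\ne x$ if $i=j$.

Let $\omega$ be a segment in $\I_j$ of length $r$, where $1\le r<2T_j$. A \emph{contact} of $\omega$ consists of the following data.
\begin{enumerate}
\item A list of windows $\omega_1,\dots,\omega_p$, where $p\ge0$, of total length at most $Mr$. At most one has level $j$, and the others have lower level.
\item A drawing of $\omega,\omega_1,\dots,\omega_p$ as disjoint intervals on the sphere, with at least $r/M$ disjoint curves called \emph{bonds}. Each bond joins an edge of $\omega$ to an edge that it matches. Each edge carries at most one end of a bond, each $\omega_i$ carries at least one, and each interval is approached from one side only.
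\end{enumerate}
A chamber is \emph{good} if no segment starting at it has a contact.
\end{definition}

\begin{lemma}\label{random}
For every $\delta>0$, one can choose $d$ and the $F_j$ so that no window has a contact and at least $(1-\delta)|X_j|$ chambers of each $X_j$ are good.
\end{lemma}

\begin{proof}
Suppose that $F_1,\dots,F_{j-1}$ have been chosen, and take $F_j$ uniformly at random. Fix a segment $\omega$ in $\I_j$ of length $r<2T_j$.

There are at most $C^r$ combinatorial possibilities for a contact of $\omega$, including the choice of the chambers $x'$. To see this, note that there are at most $C^{r'}$ windows of length $r'$, by Lemma \ref{quot}(1). The list in (1) can thus be chosen in at most $C^r$ ways. Contracting the intervals turns the bonds into a connected planar map with at most $r$ edges, and there are at most $C^r$ such maps \cite{Tut}. To recover the bonds it suffices to specify, for each interval, an orientation, the set of bonded edges, and the first bond. Finally, each $x'$ can be chosen in at most $C$ ways.

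Fix one possibility. Each bond imposes an equation $F_j(x)=F_i(x')$, and a given chamber of $X_j$ occurs in at most $C$ of these equations. By Lemma \ref{quot}(3), we can select at least $r/C$ equations in which no chamber of $X_j$ occurs twice, and whose chambers from $X_j$ lie in a union of two linearly independent sets. By Lemma \ref{code}, the values of $F_j$ at these chambers are independent and uniform in $\F^d$. The selected equations therefore hold with probability at most $|\F|^{-dr/C}$.

None of these constants depends on $d$ or $j$. Thus $\omega$ has a contact with probability at most $\theta^r$, where $\theta$ is independent of $j$ and tends to zero as $d\to\infty$. At most $C^r$ segments of length $r$ start at any vertex. For large $d$, the expected number of windows of level $j$ with a contact is at most $\sum_{r\ge T_j}C^r\theta^r<1/2$. The expected proportion of chambers that are not good is at most $\sum_{r\ge1}C^r\theta^r<\delta/2$. Markov's inequality gives a suitable $F_j$.
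\end{proof}

\begin{theorem}\label{most}
Choose the $F_j$ as in Lemma \ref{random}. If $x,y\in X_j$ and $x$ is good, then
$$\dist_{\I_j}(x,y)\le100D\cdot\dist_G(f_j(x),f_j(y)).$$
\end{theorem}

\begin{proof}
Assume that $x\ne y$, and let $w$ be a shortest word representing $f_j(x)^{-1}f_j(y)$. Write $R$ for its length. By van Kampen's lemma there is a connected labelled graph on the sphere with faces of three kinds:
\begin{itemize}
\item one \emph{outer} face, whose boundary reads a path $\omega$ from $x$ to $y$ in $\I_j$, followed by $w^{-1}$;
\item \emph{large} faces, each reading a specified closed path in some $\I_i$, where $i$ is called its level;
\item \emph{small} faces, each reading a specified closed path in a link of some $\I_i$.
\end{itemize}
Let $m$ be the number of large faces, let $S_0$ be their total perimeter, and put $S=S_0+|\omega|$. Choose $\omega$ and the diagram to minimize, in this order, $m$, $S$, the number of small faces, and the number of edges. We will show that $|\omega|\le100DR$.

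\smallskip
\emph{Step 1: consequences of minimality.} We refer to $\omega$ and the boundaries of the large faces as the \emph{main paths}. Every subpath of a main path is a segment, since otherwise we could shorten it at the price of adding small faces. A large face of level $i$ cannot be filled with small faces, so its perimeter exceeds $5DT_i$.

We also use the usual merging operation of graphical small cancellation theory \cite{Oll,Gru}. Suppose that the two sides of an edge of the diagram correspond to the same edge of the same labelled graph, and delete that edge. If the two faces were distinct, they merge into one admissible face. If they were equal, the diagram falls into two components, and we keep the one that carries $w$ and the end points of $\omega$. By minimality, this situation does not arise between main paths or between small faces. In view of \eqref{rigid}, every path with small faces on both sides, and with interior vertices of valence two, has length less than $\ell$. The boundaries of small faces are cyclically reduced, since otherwise we could fold them. Their length is therefore at least $20\ell$.

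\smallskip
\emph{Step 2: curvature.} Mark the at most $R+1$ vertices on $w$, and suppress all unmarked vertices of valence two. The resulting edges are called \emph{arcs}, and the remaining unmarked vertices have valence at least three. An arc is \emph{inner} if both of its sides are small faces. An arc on a small face that is not inner is a segment in a link or a single edge of $w$. Its length is thus at most $D$, and at most half the perimeter of that face.

Give angle $\pi$ to the corners of large and outer faces. Give a corner of a small face angle $0$, $\pi/2$, or $2\pi/3$ according as none, one, or both of its arcs are inner. The curvature of a vertex is $2\pi$ minus the sum of its angles. It is nonpositive at unmarked vertices, and at most $\pi$ at marked ones. The curvature of a face is $2\pi$ minus the sum of its exterior angles, and all the curvatures add up to $4\pi$. Large and outer faces have curvature $2\pi$. A small face with $b$ non-inner arcs, and with $\sigma$ corners between inner arcs, has curvature
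$$\kappa=2\pi-b\pi-\sigma\pi/3.$$
If $b\le1$, the face has more than ten inner arcs, so $\sigma\ge9$. Hence $\kappa\le0$ always, with equality exactly when $b=2$ and $\sigma=0$. We call such a face \emph{flat}. Both of its non-inner arcs have length at least $8\ell$, so they lie on main paths. Every other small face satisfies $b\le6|\kappa|/\pi$, and the sum of $|\kappa|$ over these faces is at most $2\pi m+\pi R$. It follows that, with at most $13D(m+R)$ exceptions, every edge of a main path has a main path or a flat face on its other side.

\smallskip
\emph{Step 3: bonds.} Push the main paths slightly into their faces. Draw a bond across every edge that has main paths on both sides. Draw one more across each flat face, joining an edge of one non-inner arc to an edge of the other.

The two ends of each bond match one another. For a bond of the first kind, the labels agree, and the chambers are different by Step 1. For a flat face, \eqref{rigid} shows that its boundary can be read in a link of each of the two adjacent graphs, extending the respective arc. If these two readings were in the same $\I_i$ and agreed at one chamber, they would agree everywhere. We could then merge the flat face with both neighbours. This would decrease $m$ if the neighbours are distinct, and would otherwise decrease $S$ without increasing $m$.

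Let $\beta$ be the number of bonds, and let $\beta_\omega$ be the number of bonded edges of $\omega$. Since $m\le S_0/T_1$, we have $13Dm\le S_0/(100D)$. Step 2 therefore gives
\begin{equation}\label{count}
S\le2D\beta+\frac{S_0}{100D}+13DR,\qquad
|\omega|\le D\beta_\omega+\frac{S_0}{100D}+13DR.
\end{equation}

\smallskip
\emph{Step 4: few bonds join windows.} Cut the boundary of each large face into windows. Do the same for $\omega$ if $|\omega|\ge T_j$. Let $S'$ be the total length of these windows. We claim that at most $11S'/M$ bonds have both ends on windows.

Call a pair of distinct windows $W,W'$ \emph{heavy} if it is joined by at least $2\min(|W|,|W'|)/M$ bonds. The pairs joined by at least one bond form a simple planar graph, which can be oriented with all out-degrees at most five. So the pairs that are not heavy account for at most $10S'/M$ bonds. A heavy pair of the same level would give a contact of a window, and so does not occur. Now fix $W$, and consider its heavy partners of lower level. Their total length is at most $M|W|$, since $W$ carries at most $|W|$ bonds. As $W$ has no contact, fewer than $|W|/M$ bonds join $W$ to these partners or to itself. Summing over $W$ proves the claim.

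\smallskip
\emph{Step 5: conclusion.} If $|\omega|\ge T_j$, then $S'=S$, and \eqref{count} gives $S\le0.23S+13DR$. Thus $|\omega|\le17DR$.

Suppose finally that $100DR<|\omega|<T_j$. Then $\beta\le|\omega|+11S_0/M$, and \eqref{count} gives
$$S_0\le2D|\omega|+0.23S_0+0.13|\omega|.$$
Hence $S_0\le3D|\omega|<5DT_j$, so all large faces have level less than $j$. The second inequality in \eqref{count} now gives $\beta_\omega\ge|\omega|/(2D)$. So at least $|\omega|/(4D)$ bonds join $\omega$ to itself or to windows of lower level, and these windows have total length at most $3D|\omega|$. This is a contact of $\omega$, contradicting the assumption that $x$ is good.
\end{proof}

\section{Removing the exceptional vertices}\label{sec-core}

Until the last theorem of this section, $\Gamma$ may be any discrete group with property (T). Let $p\in C^*(\Gamma)$ be its Kazhdan projection. Taking a high power of a lazy random walk, fix a symmetric probability measure $\mu$ with finite generating support $\Sigma$ such that
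$$\|\mu-p\|\le10^{-3}.$$
A finite transitive right $\Gamma$-set $X$ is a graph with edges $\{x,x\sigma\}$ for $\sigma\in\Sigma$. We regard subsets as induced subgraphs.

\begin{definition}
A subset $Y$ of a right $\Gamma$-set is a \emph{core} if
$$\mu\{\sigma\mid y\sigma\in Y\}\ge9/10\quad\text{for all }y\in Y.$$
\end{definition}

The key point of the next lemma is that the bound is proportional to the size of the \emph{complement} of the core.

\begin{lemma}\label{connected}
For all $\gamma\in\Gamma$ and $\eta>0$ there is $r\in\N$ such that, for every core $Y$ in every finite transitive $\Gamma$-set $X$,
$$\big|\{y\in Y\mid y\gamma\in Y,\ \dist_Y(y,y\gamma)>r\}\big|\le\eta\,|X\setminus Y|.$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the space of nonempty subsets $A\subseteq\Gamma$ whose complement is a core. It is locally compact in the product topology, and $\Gamma$ acts on it by left translation. For $r$ at least the word length of $\gamma$, the set
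$$\Omega_r=\{A\mid 1,\gamma\notin A,\ \dist_{\Gamma\setminus A}(1,\gamma)>r\}$$
is compact and open. A core $Y\subsetneq X$ defines an invariant measure on $\Omega$, with mass $|X\setminus Y|^{-1}$ at the set $\{g\mid xg\notin Y\}$ for each $x\in X$. This measure gives mass one to each of the compact open sets $\{A\mid g\in A\}$, and these sets cover $\Omega$. If the lemma fails, a vague limit of such measures is an invariant Radon measure $m$ with $m(\bigcap_r\Omega_r)\ge\eta$. We obtain a contradiction by showing that $\Gamma\setminus A$ is connected for $m$-almost every $A$.

Let $\h$ be the direct integral over $(\Omega,m)$ of the $\ell^2$-spaces on the sets of components of $\Gamma\setminus A$. It carries a unitary representation of $\Gamma$. Let $F(A)$ be the point mass at the component of $1$ if $1\notin A$, and let it be zero otherwise. The measurable section $F$ need not be square integrable. However, $\sigma F-F\in\h$ for each $\sigma\in\Sigma$, since it vanishes unless $A$ contains $1$ or $\sigma$. Every cocycle of a Kazhdan group in a unitary representation is a coboundary \cite[Theorem 2.12.4]{BHV}. Hence $F$ is the sum of an invariant measurable section and an element of $\h$.

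It follows that there is an invariant section $\zeta$ such that $\mu^iF-\zeta$ lies in $\h$ for all $i\ge0$ and tends to zero. Each $(\mu^iF)(A)$ is nonnegative with sum at most one, so the same holds for $\zeta(A)$ almost everywhere. Call a component \emph{minor} if its coefficient in $\zeta(A)$ is at most $1/2$. At most one component is not minor.

Let $Z$ be the set of $A$ for which $1$ lies in a minor component. Then $m(Z)<\infty$, because $F-\zeta$ has norm at least $1/2$ at each point of $Z$. Put $F_0=1_ZF\in\h$. As $\mu^iF_0$ is the restriction of $\mu^iF$ to the minor components, $pF_0$ is the restriction of $\zeta$ to them. Using the core condition, we get
$$\tfrac9{10}m(Z)\le\langle\mu F_0,F_0\rangle\le\langle pF_0,F_0\rangle+10^{-3}m(Z)\le\big(\tfrac12+10^{-3}\big)m(Z).$$
Thus $m(Z)=0$. By invariance, almost no $A$ has a minor component.
\end{proof}

\begin{proposition}\label{peel}
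There is a function $\Lambda:\N\to\N$ with the following property. If $X$ is a finite transitive $\Gamma$-set and $B\subseteq X$ satisfies $|B|\le10^{-6}|X|$, then there is a core $Y\subseteq X\setminus B$ such that $|Y|\ge|X|/2$ and
$$\dist_Y(y,y')\le\Lambda(\dist_X(y,y'))\quad\text{for all }y,y'\in Y.$$
\end{proposition}

\begin{proof}
By Lemma \ref{connected}, we can choose $\Lambda(j)\ge j$ so that every core $Y'\subseteq X$ contains at most $2^{-j}|X\setminus Y'|/(40|\Sigma|^2)$ ordered pairs at distance at most $j+2$ in $X$ and more than $\Lambda(j)-2$ in $Y'$.

For $R\subseteq X$ put $R^\sharp=\{x\mid\mu\{\sigma\mid x\sigma\in R\}>1/10\}$. If $|R|\le10^{-4}|X|$, then
\begin{equation}\label{sharp}
|R^\sharp|\le100\|\mu1_R\|_2^2\le100\big(|R|^2/|X|+10^{-6}|R|\big)\le|R|/50.
\end{equation}
We may assume that $B\ne\emptyset$. Start with $R=B$, and apply the following rules for as long as possible, always writing $Y=X\setminus R$.
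\begin{enumerate}
\item[(a)] If $y\in Y\cap R^\sharp$, add $y$ to $R$.
\item[(b)] If $y,y'\in Y$ satisfy $\dist_X(y,y')=j\geq1$ and $\dist_Y(y,y')>\Lambda(j)$, add both to $R$.
\end{enumerate}
It suffices to show that $|R|$ never reaches $4|B|$. Otherwise, stop at the first stage at which it does, so that $|R|\le5|B|$.

Enlarge this $R$ using rule (a) alone until its complement is a core $Y_1=X\setminus R_1$. Then $|R_1|<2|R|$, since a stage of size $2|R|$ would contradict \eqref{sharp}. Hence $|R_1^\sharp|\le|R|/25$.

Now count the points of $R\setminus B$. Those added by (a) lie in $R_1^\sharp$. Together with the pairs added by (b) that meet $R_1^\sharp$, they account for at most $2|R|/25$ points. For any other pair $y,y'$ added by (b), choose points $z\in y\Sigma\cap Y_1$ and $z'\in y'\Sigma\cap Y_1$. The set $Y$ contained $Y_1$ when the pair was added, so
$$\dist_X(z,z')\le j+2,\qquad\dist_{Y_1}(z,z')>\Lambda(j)-2.$$
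Each $(z,z')$ arises from at most $|\Sigma|^2$ pairs. Summing over $j$, there are at most $|R_1|/40$ such pairs, and they contain at most $|R|/10$ points. Altogether $|R|\le(\frac14+\frac2{25}+\frac1{10})|R|$, which is absurd.
\end{proof}

\begin{theorem}\label{core}
Let $(X_j)$ be finite transitive $\Gamma$-sets, and let $B_j\subseteq X_j$ satisfy $|B_j|\le10^{-6}|X_j|$. Let $Y_j\subseteq X_j\setminus B_j$ be the cores given by Proposition \ref{peel}. Then the inclusions $Y_j\to X_j$ are uniform coarse embeddings, and $Y=\bigsqcup Y_j$ has geometric property \textup{(T)}.
\end{theorem}

\begin{proof}
The first assertion is contained in Proposition \ref{peel}. With $X=\bigsqcup X_j$ and $e=1_Y$, it implies that $\C_u[Y]=e\,\C_u[X]\,e$.

Let $\h$ be a representation of $\C_u[Y]$. We induce it to $\C_u[X]$, much as in \cite[Section 4]{WY3}. Any finitely many $a_i\in\C_u[X]e$ have their nonzero rows in a bounded neighbourhood of $Y$. The indicator function of that neighbourhood is a finite sum $\sum_rw_rw_r^*$, where the $w_r\in\C_u[X]e$ are partial translations. Then
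$$a_i^*a_{i'}=\sum_r(w_r^*a_i)^*(w_r^*a_{i'}),\qquad w_r^*a_i\in\C_u[Y],$$
so the usual inner product on $\C_u[X]e\otimes_{\C_u[Y]}\h$ is positive. The algebra $\C_u[X]$ is spanned by products of elements of $\ell^\infty(X)$ with the permutation matrices $u_g$, $g\in\Gamma$, so it acts boundedly on the completion $\widetilde\h$. We have $e\widetilde\h=\h$.

If $\zeta\in\widetilde\h$ is $\Gamma$-invariant, then $e\zeta$ is a constant vector of $\h$. Indeed, a partial translation $v$ of $Y$ is a finite sum $\sum_g1_{A_g}u_g$ with disjoint sets $A_g\subseteq Y$, and so $ve\zeta=v\zeta=\sum_g1_{A_g}\zeta=vv^*e\zeta$. Therefore any $\xi\in\h$ orthogonal to the constant vectors satisfies $p\xi=0$.

Put $v_\sigma=eu_\sigma e$. The core condition says that $\sum_\sigma\mu(\sigma)v_\sigma v_\sigma^*\ge\frac9{10}e$. Since $\mu$ is symmetric,
\begin{align*}
\frac12\sum_\sigma\mu(\sigma)\|(v_\sigma-v_\sigma v_\sigma^*)\xi\|^2
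&=\sum_\sigma\mu(\sigma)\langle v_\sigma v_\sigma^*\xi,\xi\rangle-\langle\mu\xi,\xi\rangle\\
&\ge\big(\tfrac9{10}-10^{-3}\big)\|\xi\|^2.
\end{align*}
So $\|(v_\sigma-v_\sigma v_\sigma^*)\xi\|\ge\|\xi\|$ for some $\sigma\in\Sigma$, as required.
\end{proof}

We can now put the two halves of the argument together.

\begin{theorem}\label{main}
There are a finitely presented group and an expander $(Y_j)$ with geometric property \textup{(T)} whose coarse disjoint union embeds coarsely in that group.
\end{theorem}

\begin{proof}
Take $\Gamma$, $X_j$, and $G$ as in Section \ref{sec-embed}, using Lemma \ref{random} with $\delta=10^{-6}$. Let $B_j$ be the set of chambers that are not good, and let $Y_j$ be given by Theorem \ref{core}. Then $|Y_j|\to\infty$, so $(Y_j)$ is an expander with geometric property (T). The metrics on $X_j$ defined by $\Sigma$ and by $\I_j$ are uniformly bi-Lipschitz equivalent. By Theorems \ref{most} and \ref{core}, the maps $f_j:Y_j\to G$ are uniform coarse embeddings. Translating their images far apart gives a coarse embedding of the coarse disjoint union in $G$.

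Once the constants are fixed, the conclusions of Lemmas \ref{quot} and \ref{random} can be checked by a finite computation for each $j$, since $\Gamma$ has solvable word problem. So the $X_j$ and $F_j$ can be found successively by exhaustive search, and $G$ can be taken to be recursively presented. By Higman's theorem \cite{Hig}, every finitely generated recursively presented group embeds in a finitely presented group. An inclusion of finitely generated groups is a coarse embedding, which completes the proof.
\end{proof}

\section{Some questions}

Our construction chooses the expander together with the group, and it leaves the following points open.

\begin{question}
Does a box space of an infinite Kazhdan group embed coarsely in a finitely generated group, with no vertices removed? What about the graphs $SL_3(\mathbb Z/p\mathbb Z)$?

Theorem \ref{core} reduces the existence of an expander with geometric property (T) in a given group to embedding large subsets of such graphs. Our codes, however, depend on the long cycles in the links of $\Gamma$.
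\end{question}

\begin{question}
Can an expander with geometric property (T) be embedded quasi-isometrically, or even isometrically, in a Cayley graph?

The estimate in Theorem \ref{most} is linear. The only loss occurs in the function $\Lambda$ of Proposition \ref{peel}, which we obtain by compactness.
\end{question}

\end{document}
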